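# Spatial elections without a mixed-strategy equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two office-seeking candidates choose platforms in a convex policy space. An odd number of voters with strictly concave utilities elect one of them by majority rule, and indifferent voters toss coins. Whether this game always has an equilibrium in mixed strategies is a long-standing question in the spatial theory of voting. We answer it in the negative. On every convex policy space of dimension at least four, we construct 33 voters with smooth, strictly concave utilities for whom the game has no value, and hence not even arbitrarily accurate approximate equilibria. We then show that a genericity assumption does not restore existence. On a simplex of sufficiently large dimension, the value fails to exist for an open set of electorates with Euclidean preferences. The second result covers both probability of winning and expected plurality as objectives, and it allows indifferent voters to abstain.

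## 1. Introduction

### 1.1. Overview

In the spatial model of Hotelling [9] and Downs [5], two candidates simultaneously announce policies in a convex set $X\subset\mathbb R^d$, and each voter supports the candidate whose policy she prefers. When $d=1$ and utilities are strictly concave, the median ideal point gives an equilibrium. When $d\ge2$, an interior pure equilibrium requires a special symmetry of the electorate [14]. It is therefore natural to turn to mixed strategies, and much is known about where a mixed equilibrium must place its mass [1, 13].

These results do not say that a mixed equilibrium exists. The payoff jumps whenever a pivotal voter is indifferent, so the minimax theorem for continuous games does not apply. The following question has remained open; see [6, 7, 8].

> Let $X$ be compact and convex, and let an odd number of voters have continuous, strictly concave utilities. If indifferent voters toss fair coins, must the game between the candidates have a mixed equilibrium?

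We show that the answer is no. Theorem 1 gives a counterexample in every dimension $d\ge4$. The utilities are infinitely differentiable, and all Pareto optimal policies lie in the interior of $X$. Against any mixed strategy, the opponent can win with probability bounded away from $1/2$.

That example uses exact indifferences among five policies, which a small perturbation can destroy. Theorem 2 shows that nonexistence can also be stable. There the policy space is a simplex, as in the division of a budget among programs. The relevant ties move when the preferences are perturbed, but they do not disappear.

Concavity is the main obstacle to such examples. If neither of two distinct policies is strictly preferred to the other by a majority, then every policy strictly between them defeats both. Thus a candidate who knows that the opponent puts an atom at $x$ can defeat that atom, and also break a tie in her favor, by an arbitrarily small move away from $x$. We arrange several ties so that such a move loses enough of the other ties to be unprofitable.

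### 1.2. Literature review

For finitely many policies, existence follows from the minimax theorem, and the equilibrium was studied by Laffond, Laslier and Le Breton [11]. Kramer [10] proved existence for vote-maximizing candidates and a continuum of voters. McKelvey [13] and Banks, Duggan and Le Breton [1] related the supports of mixed equilibria to the uncovered set.

Three papers on finite electorates are closest to this one. Duggan [7] proved existence for three voters, and gave a nine-voter example in which the sufficient condition used in his proof fails. Duggan and Jackson [8] obtained existence for general electorates by letting the behavior of indifferent voters be determined in equilibrium, in the spirit of Simon and Zame [15]. Barelli, Govindan and Wilson [2] obtained a value, and equilibria under specially designed tie-breaking rules, from diversity assumptions on preferences. Their applications include high-dimensional policy spaces and large electorates. Our results show that [8] does not extend to fair coin tosses, and that a value need not exist without assumptions such as those of [2].

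The classical zero-sum game without a value is due to Sion and Wolfe [16]; see also [3]. As in their game, a player in ours wants to approach a discontinuity more closely than the opponent without reaching it. The work here is to produce this behavior in a symmetric game generated by concave utilities. We use two standard devices: McGarvey's construction of a profile with prescribed majority margins [12], and the regularized minimum of smooth functions (cf. [4, Chapter I]).

### 1.3. Organization

Section 2 defines the game and gives a criterion for the absence of a value. Section 3 states and discusses the two theorems. Section 4 contains the proofs, and Section 5 lists the cases that remain open.

### 1.4. Notation

We write $|\cdot|$ for the Euclidean norm and $e_k$ for the coordinate vectors. Rankings are listed from best to worst. If voter $i$ has a weak ranking of a finite set, then $r_i(k)$ is the number of elements that she ranks strictly above $k$. In a tournament, $k\to l$ denotes the edge directed from $k$ to $l$. A tournament is *regular* if each vertex has equally many incoming and outgoing edges.

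## 2. Preliminaries

### 2.1. The electoral game

Let $X$ be a convex subset of a Euclidean space, let $n$ be odd, and let $u_1,\dots,u_n:X\to\mathbb R$ be continuous. For $x,z\in X$, put
$$
\xi_i(x,z)=\begin{cases}1,&u_i(x)>u_i(z),\\ \theta_i,&u_i(x)=u_i(z),\\ -1,&u_i(x)<u_i(z),\end{cases}
\qquad
\pi(x,z)=\mathbb E\,F\Big(\sum_{i=1}^n\xi_i(x,z)\Big).
$$
Here $\pi(x,z)$ is the payoff of a candidate at $x$ whose opponent is at $z$. The following assumption is in force throughout.

**Assumption 1 (Ties and objective).** The variables $\theta_i$ are independent, symmetric, and take values in $\{-1,0,1\}$. The function $F:\mathbb Z\to\mathbb R$ is odd and nondecreasing, with $F(1)=1$ and $F(3)\le3$.

The *standard game* has $F=\operatorname{sgn}$ and $\theta_i$ uniform on $\{-1,1\}$. In that game, $(1+\pi)/2$ is the probability of winning. The choice $F(m)=m$ gives expected plurality, and $\theta_i=0$ means that an indifferent voter abstains.

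The function $\pi$ is bounded and Borel, and $\pi(x,z)=-\pi(z,x)$. We say that $x$ *defeats* $z$ if more than half of the voters strictly prefer $x$ to $z$. This relation is open in $X\times X$.

A mixed strategy is a Borel probability measure on $X$. The upper value of the game is
$$
\bar v=\inf_\mu\ \sup_{x\in X}\int\pi(x,z)\,d\mu(z).
$$
By skew-symmetry the lower value is $-\bar v$, so the game has no value if $\bar v>0$. In that case it has no Nash equilibrium, and no $\varepsilon$-equilibrium with $\varepsilon<\bar v$. Indeed, under any pair of mixed strategies, one candidate has nonpositive expected payoff, and that candidate can gain more than $\varepsilon$ by deviating.

### 2.2. A criterion for the absence of a value

We shall bound $\bar v$ from below using one family of finitely supported replies.

**Lemma 1 (Limiting replies).** *Let $V$ be a finite set, let $w_k>0$ for $k\in V$, and let $x_k^\delta\in X$ be defined for all small $\delta>0$. Suppose that, for some $c>0$,*
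$$
\limsup_{\delta\downarrow0}\ \sum_{k\in V}w_k\,\pi(z,x_k^\delta)\le-c\qquad\text{for every }z\in X. \tag{1}
$$
*Then $\bar v\ge c/\sum_kw_k$.*

No uniformity in $z$ is required in (1). Uniformity is in fact impossible, because a mixed strategy earns zero against itself.

## 3. Nonexistence theorems

### 3.1. Smooth preferences on an arbitrary policy space

**Theorem 1 (Nonexistence in the standard game).** *Let $d\ge4$, let $n\ge33$ be odd, and let $X\subset\mathbb R^d$ be convex with nonempty interior. There are $C^\infty$ functions $u_1,\dots,u_n:\mathbb R^d\to\mathbb R$ with uniformly negative definite Hessians such that the following hold.*

*(i) Every policy that is Pareto optimal in $\mathbb R^d$, and in particular every ideal point, lies in the interior of $X$.*

*(ii) The standard game on $X$ has $\bar v\ge1/162$. Hence it has no value and no mixed equilibrium.*

The proof produces five policies, any two of which are tied, such that every other policy is defeated by at least three of them. Uniform randomization over the five would be an equilibrium if the ties were balanced. We unbalance them by varying the number of indifferent voters. Lemma 1 then applies to four of the five policies together with a point approaching the fifth.

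**Remark 1 (Role of the tie rule).** If indifferent voters abstain, the uniform distribution on these five policies is an equilibrium strategy. The next theorem does not depend on the choice between abstention and coin tossing.

### 3.2. Open sets of electorates on a simplex

Let $\Delta^d=\{z\in[0,\infty)^{d+1}:\sum_jz_j=1\}$. Interiors and derivatives are taken relative to its affine hull.

**Theorem 2 (Stable nonexistence).** *Let $d\ge134$, let $n\ge4825$ be odd, and let $X=\Delta^d$. For each of the following electorates, and for every objective and tie rule satisfying Assumption 1, we have $\bar v\ge1/873$.*

*(i) All electorates $u_i=h_i-c_i$, where $c_1,\dots,c_n$ are certain fixed linear functions and $h_1,\dots,h_n$ are arbitrary functions with sufficiently small Lipschitz constants.*

*(ii) All Euclidean electorates $u_i(z)=-|z-p_i|^2$ with $(p_1,\dots,p_n)$ in a certain nonempty open subset of $(\operatorname{aff}X)^n$.*

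*(iii) All electorates in a certain nonempty open subset of $C^2(X)^n$, consisting of strictly concave utilities with ideal points in the interior of $X$.*

In (ii) the points $p_i$ lie outside $X$, so the feasibility constraints bind. Part (iii) shows that infeasible ideal points are not the cause of nonexistence.

Each tie used in the proof is between a vertex of the simplex and a point inside a two-dimensional face. That point is the solution of two independent indifference equations, so it survives a perturbation of the utilities. The vertices supply the asymmetry that the argument needs: each of three distinguished vertices takes part in 22 ties, but a feasible move away from it can win at most one of them.

## 4. Proofs

### 4.1. Proof of Lemma 1

Fix a mixed strategy $\mu$ and a sequence $\delta_j\downarrow0$. Since $\pi$ is bounded and skew-symmetric, (1) and Fatou's lemma give
$$
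\Big(\sum_kw_k\Big)\sup_{x\in X}\int\pi(x,z)\,d\mu(z)\ \ge\ \liminf_{j\to\infty}\int\sum_kw_k\,\pi(x_k^{\delta_j},z)\,d\mu(z)\ \ge\ c.
$$
Take the infimum over $\mu$. $\square$

### 4.2. Proof of Theorem 1

Index the coordinates of $\mathbb R^5$ by $\mathbb Z_5$. Until the last step we work on the four-dimensional affine space $H=\{z:\sum_kz_k=1\}$. Give $\mathbb Z_5$ the regular tournament with edges $k\to k+1$ and $k\to k+2$. Set $t_{kl}=4$ for the two edges $3\to0$ and $4\to0$, and $t_{kl}=2$ for the other eight edges.

**Step 1: rankings.** For $k\in\mathbb Z_5$, let
$$
R_k=(k+1,\ k,\ k+3,\ k+2,\ k+4).
$$
For $k\in\{0,2,3\}$ take two copies of $R_k$ and two of its reverse. For $k\in\{1,4\}$ take four copies of each. These 28 rankings cancel in every pairwise comparison.

Add the five translates of the ranking $(0,4,2,3,1)$. In this ranking, $j+1$ precedes $j$ exactly for $j=1,3,4$, and $j+2$ precedes $j$ exactly for $j=1,2,3$. Thus, for each edge $k\to l$, exactly three of the translates put $l$ above $k$. If $n>33$, add pairs of opposite rankings. Now, for each edge $k\to l$, exactly $(n+1)/2$ voters put $l$ above $k$.

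The ranking $R_k$ begins with $(k+1,k)$, and its reverse begins with $(k+4,k+2)$. Hence, for each edge $k\to l$, at least $t_{kl}$ rankings begin with $(l,k)$. Choose $t_{kl}$ of these voters and make them indifferent between their top two alternatives. We call them *tied on* $\{k,l\}$. For every edge $k\to l$, the resulting profile has
$$
\tfrac{n-1}2\ \text{ voters for }k,\qquad t_{kl}\ \text{ indifferent voters},\qquad \tfrac{n+1}2-t_{kl}\ \text{ voters for }l. \tag{2}
$$
At most 12 voters are tied on a pair containing any given $k$.

**Step 2: utilities.** For $k\in\mathbb Z_5$, define affine functions on $H$ by
$$
m_k=1-z_k,\qquad q_k=4z_{k+1}-4z_{k+2}+z_{k+3}-z_{k+4}.
$$
Assign to each voter $i$ an affine function $\ell_{ik}$ as follows.

| Voter $i$ | $\ell_{ik}$ |
|---|---|
| tied on $\{k,k+1\}$ | $q_k-2m_k$ |
| tied on $\{k,k+2\}$ | $-q_k-2m_k$ |
| tied on $\{k,k+3\}$ | $q_k$ for half of these voters, $2m_k-q_k$ for the rest |
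| tied on $\{k,k+4\}$ | $-q_k$ for half of these voters, $2m_k+q_k$ for the rest |
| any other voter | $m_k$ |

Each $\ell_{ik}$ vanishes at $e_k$. With $\lambda=100$, put
$$
f_{ik}(z)=\lambda^{r_i(k)}\big(\ell_{ik}(z)-1\big)-\tfrac14|z-e_k|^2,
\qquad
f_{i*}(z)=-\tfrac12\sum_k\lambda^{r_i(k)}z_k^2 .
$$
Then $f_{ij}(e_j)=-\lambda^{r_i(j)}$. We claim that each of voter $i$'s other five functions exceeds this value at $e_j$ by at least $1/2$.

This is clear for $f_{i*}$. Let $k\ne j$. If $i$ is tied on $\{k,j\}$, or is not tied on any pair containing $k$, then $\ell_{ik}(e_j)\ge1$, so $f_{ik}(e_j)\ge-1/2$. In the remaining case, $r_i(k)=0$, $r_i(j)\ge1$ and $\ell_{ik}(e_j)\ge-6$. Then $f_{ik}(e_j)\ge-15/2$, while $f_{ij}(e_j)\le-100$. This proves the claim.

We use the following standard lemma, whose proof is given at the end of this subsection.

**Lemma 2 (Regularized minimum).** *Let $f_1,\dots,f_J$ be $C^\infty$ functions on a Euclidean space with Hessians at most $-\eta I$, where $\eta>0$, and let $\tau>0$. There is a $C^\infty$ function $u\le\min_jf_j$ with Hessian at most $-\eta I$ such that $u=f_j$ wherever $f_j\le f_k-2\tau$ for all $k\ne j$.*

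Apply the lemma to voter $i$'s six functions, with $\eta=1/2$ and $\tau=1/8$, and call the result $u_i$. It has three properties.

* **(P1)** $u_i=f_{ik}$ in a neighborhood of $e_k$. In particular, $u_i(e_k)=-\lambda^{r_i(k)}$.
* **(P2)** If $z\ne e_k$ and $\ell_{ik}(z)\le0$, then $u_i(z)<u_i(e_k)$.
* **(P3)** If $z_k\ge1/5$ and $r_i(l)<r_i(k)$, then $u_i(z)<u_i(e_l)$.

Property (P1) follows from the claim, and (P2) from $u_i\le f_{ik}$. For (P3), note that
$$
u_i(z)\le f_{i*}(z)\le-\lambda^{r_i(k)}/50\le-2\lambda^{r_i(l)}<u_i(e_l).
$$

**Step 3: every $z\in H\setminus\{e_0,\dots,e_4\}$ is defeated by at least three of $e_0,\dots,e_4$.** Choose $k$ with $z_k\ge1/5$, and write $m=m_k(z)$ and $q=q_k(z)$.

Let $l\ne k$. By (P3), every voter who ranks $l$ strictly above $k$ strictly prefers $e_l$ to $z$. By (P1) and (P2), so does every voter tied on $\{k,l\}$ for whom $\ell_{ik}(z)\le0$. Now use (2). If $k\to l$, then $e_l$ defeats $z$ when all these tied voters have $\ell_{ik}(z)\le0$. If $l\to k$, a single such voter is enough.

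Also, if $m\le0$, then (P2) shows that at least $n-12>n/2$ voters strictly prefer $e_k$ to $z$. We obtain the following necessary conditions.

| $z$ is not defeated by | only if |
|---|---|
| $e_k$ | $m>0$ |
| $e_{k+1}$ | $q>2m$ |
| $e_{k+2}$ | $q<-2m$ |
| $e_{k+3}$ | $0<q<2m$ |
| $e_{k+4}$ | $-2m<q<0$ |

If $m>0$, the last four conditions are mutually exclusive. If $m\le0$, only the second and third can hold. In either case at most two conditions hold, as required.

**Step 4: the replies.** Set
$$
x_0^\delta=e_0+\delta(2e_0-e_3-e_4),\qquad x_k^\delta=e_k\quad(k\ne0),
$$
$$
(w_0,w_1,w_2,w_3,w_4)=(9,17,21,15,19).
$$
The weights sum to 81, and any two of them sum to at most 40. Since defeat is an open relation, Step 3 gives
$$
\sum_kw_k\,\pi(x_k^\delta,z)\ge41-40=1
$$
for every $z\notin\{e_0,\dots,e_4\}$ and all sufficiently small $\delta$, depending on $z$.

It remains to consider the five exceptional policies. For an edge $k\to l$, (2) shows that $e_k$ wins against $e_l$ unless all $t_{kl}$ coins favor $e_l$. Thus $\pi(e_k,e_l)=1-2^{1-t_{kl}}$. This equals $7/8$ on the edges $3\to0$ and $4\to0$, and $1/2$ on the others.

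At $x_0^\delta$ we have $m_0=-2\delta$ and $q_0=0$. By (P1), for small $\delta$, a voter tied on $\{0,1\}$ or $\{0,2\}$ has
$$
u_i(x_0^\delta)=-1+4\delta-\tfrac32\delta^2>-1.
$$
By (2) and continuity, $x_0^\delta$ therefore defeats $e_1$ and $e_2$ for small $\delta$. Against $e_0,e_3,e_4$ we bound its payoff below by $-1$. This gives the following bounds.

| $z$ | Lower bound for $\sum_kw_k\,\pi(x_k^\delta,z)$ |
|---|---|
| $e_0$ | $-9-\frac12(17+21)+\frac78(15+19)=\frac74$ |
| $e_1$ | $9+\frac12(19-21-15)=\frac12$ |
| $e_2$ | $9+\frac12(17-15-19)=\frac12$ |
| $e_3$ | $-9+\frac12(17+21-19)=\frac12$ |
| $e_4$ | $-9+\frac12(21+15-17)=\frac12$ |

Hence (1) holds on all of $H$ with $c=1/2$.

**Step 5: other dimensions and policy spaces.** Identify $\mathbb R^d$ with $H\times\mathbb R^{d-4}$, and use the utilities $u_i(z)-|z'|^2$ and the replies $(x_k^\delta,0)$. Every voter weakly prefers $(z,0)$ to $(z,z')$. Each vote $\xi_i$ is nondecreasing in the utility of its first argument, so (1) holds on all of $\mathbb R^d$.

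All utilities tend to $-\infty$ at infinity, so the Pareto set is bounded. After a dilation and a translation of the whole construction, this set and the replies with $\delta\le1$ lie in the interior of $X$. Lemma 1 gives $\bar v\ge(1/2)/81=1/162$. $\square$

*Proof of Lemma 2.* Let $\zeta_1,\dots,\zeta_J$ be independent, with a smooth symmetric density supported in $[-\tau,\tau]$, and put
$$
u(z)=\mathbb E\min_j\big(f_j(z)+\zeta_j\big).
$$
This is the composition of $(f_1,\dots,f_J)$ with a mollification of the minimum function, so it is smooth. The function $u(z)+\eta|z|^2/2$ is an average of minima of concave functions, so it is concave. Since $\mathbb E\zeta_j=0$, we have $u\le f_j$ for every $j$. If $f_j(z)\le f_k(z)-2\tau$ for all $k\ne j$, the minimum is almost surely attained at $j$, and $u(z)=f_j(z)$. $\square$

### 4.3. Proof of Theorem 2

**Step 1: a weighted tournament.** Let $V=A\cup B\cup Y$, where
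$$
A=\{a_j:j\in\mathbb Z_3\},\qquad B=\{b_j:j\in\mathbb Z_{33}\},\qquad Y=\{y_j:j\in\mathbb Z_{33}\}.
$$
Put a regular tournament on each of $A$, $B$ and $Y$. Orient the remaining edges as follows:

* $a\to b$ for all $a\in A$ and $b\in B$;
* $b_j\to y_k$ if and only if $k-j\in\{1,\dots,19\}$ modulo 33;
* $y_k\to a_j$ if and only if $k\not\equiv j\pmod3$.

Call a pair $\{y,a\}$ with $y\to a$ a *link*. Each $y\in Y$ belongs to two links, and each $a\in A$ to 22.

Assign the weight $w_k=38$ on $A$, $w_k=4$ on $B$, and $w_k=19$ on $Y$. The total weight is 873. Write $G_{kl}=1$ if $k\to l$ and $G_{kl}=-1$ if $l\to k$. The scores $S_k=\sum_{l\ne k}G_{kl}w_l$ are
$$
\begin{aligned}
S_a&=33\cdot4+(11-22)\cdot19=-77,\\
S_b&=(19-14)\cdot19-3\cdot38=-19,\\
S_y&=(2-1)\cdot38+(14-19)\cdot4=18.
\end{aligned}\tag{3}
$$

We need two combinatorial lemmas. Their proofs follow the proof of the theorem.

**Lemma 3 (Rankings).** *For odd $n\ge4825$, there are $n$ weak rankings of $V$ with the following properties.*

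*(a) For each link $\{y,a\}$, one voter $i(y,a)$ ranks $y$ and $a$ jointly first. These voters are distinct, and there are no other indifferences.*

*(b) Each voter ranks an element of $Y$ first.*

*(c) For $k\ne l$, the number of voters with $r_i(k)\le r_i(l)$ is $(n+1)/2$ if $k\to l$ or $\{k,l\}$ is a link. It is $(n-1)/2$ otherwise.*

**Lemma 4 (Planar vectors).** *For odd $n\ge7$, there are vectors $g_1,\dots,g_n\in\mathbb R^2$ of length $1/2$, a unit vector $\sigma$, and $\kappa\in(0,1/4]$ with the following properties. The vectors $g_1,g_2$ are linearly independent and have positive inner products with $\sigma$. For every $v\ne0$, the set*
$$
J(v)=\{j:\langle g_j,v\rangle\ge-3\kappa|v|\}
$$
*has at most $(n+3)/2$ elements. If $1,2\in J(v)$, it has at most $(n-1)/2$ elements.*

**Step 2: linear costs.** Divide the $d+1\ge135$ coordinates into blocks. Each $k\in A\cup B$ receives one coordinate, and each $y\in Y$ receives three. The remaining coordinates form a possibly empty block $*$. Thus there are 70 blocks. Take the rankings from Lemma 3, and set $r_i(*)=69$ for all $i$.

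Let $t_k(z)$ be the sum of the coordinates of $z$ in block $k$. Fix unit vectors $\omega_1,\omega_2,\omega_3\in\mathbb R^2$ with sum zero. For $y\in Y$, put
$$
s_y(z)=\sum_{j=1}^3z_{y,j}\,\omega_j,
$$
so that $|s_y(z)|\le t_y(z)$ on $X$.

For each $y\in Y$, let $(g_{iy})_{i=1}^n$ be a permutation of $(g_1,\dots,g_n)$ that assigns $g_1$ and $g_2$ to the voters of the two links containing $y$. For $k\notin Y$, put $s_k=0$ and $g_{ik}=0$. With $\lambda=140(2+1/\kappa)$, define
$$
c_i(z)=\sum_{k\in V\cup\{*\}}\lambda^{r_i(k)}\big(t_k(z)-\langle g_{ik},s_k(z)\rangle\big).
$$
On $X$, the $k$th summand is at least $\lambda^{r_i(k)}t_k(z)/2$.

Let $\Gamma$ be the matrix with rows $g_1,g_2$. Choose $\varepsilon>0$ such that
$$
\varepsilon\le\kappa,\qquad \varepsilon<\min_{j=1,2}\langle g_j,\sigma\rangle,\qquad 2\varepsilon\|\Gamma^{-1}\|\le\tfrac18 .
$$
We shall prove that $\bar v\ge1/873$ for all continuous utilities satisfying the following condition:
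$$
\begin{gathered}
u_i\le h_i-c_i\ \text{ on }X,\quad\text{with equality where }c_i\ge7/8,\\
\text{for some }\varepsilon\text{-Lipschitz functions }h_i:X\to\mathbb R.
\end{gathered}\tag{4}
$$

**Step 3: locating the ties.** For $k\in A\cup B$, let $x_k$ be the vertex of $X$ in block $k$. For $y\in Y$ and $|s|\le1/2$, let $P_y(s)\in X$ be supported on block $y$, with coordinates $\frac13+\frac23\langle s,\omega_j\rangle$. Then $s_y(P_y(s))=s$, and $P_y$ is 1-Lipschitz. Equality holds in (4) at the vertices $x_k$, and at $P_y(s)$ when $|s|\le1/4$.

Fix $y\in Y$. Let $\{y,a\}$ and $\{y,a'\}$ be its links, and let $i,i'$ be their voters, labeled so that $g_{iy}=g_1$ and $g_{i'y}=g_2$. For $|s|\le1/8$, the equations $u_i(P_y(s))=u_i(x_a)$ and $u_{i'}(P_y(s))=u_{i'}(x_{a'})$ read
$$
s=\Gamma^{-1}\begin{pmatrix}h_i(x_a)-h_i(P_y(s))\\ h_{i'}(x_{a'})-h_{i'}(P_y(s))\end{pmatrix}.
$$
Since $X$ has diameter $\sqrt2$, the right side has norm at most $2\varepsilon\|\Gamma^{-1}\|\le1/8$. Brouwer's theorem gives a solution $s_y^*$ with $|s_y^*|\le1/8$. Put $x_y=P_y(s_y^*)$. Thus
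$$
u_i(x_y)=u_i(x_a)\qquad\text{for every link }\{y,a\}\text{ and }i=i(y,a). \tag{5}
$$

For $0<\delta\le1/8$, define the replies
$$
x_y^\delta=P_y(s_y^*+\delta\sigma)\quad(y\in Y),\qquad x_k^\delta=x_k\quad(k\in A\cup B).
$$
Every voter $i$ satisfies
$$
u_i(x_y^\delta)-u_i(x_y)\ge\delta\big(\lambda^{r_i(y)}\langle g_{iy},\sigma\rangle-\varepsilon\big). \tag{6}
$$
In particular, voter $i(y,a)$ strictly prefers $x_y^\delta$ to $x_a$.

**Step 4: a comparison inequality.** Fix $z\in X$ and write $t_k=t_k(z)$. For $l\in V$, set
$$
m_l=1-t_l,\qquad v_l=s_l(z)-t_ls_l^*,\qquad I_l=\{i:u_i(z)\ge u_i(x_l)\},
$$
where $s_l^*=0$ for $l\notin Y$.

Split $z-x_l$ into three parts: the part of $z$ outside block $l$, the difference between the part inside that block and $t_lx_l$, and $-m_lx_l$. This gives
$$
|z-x_l|\le2m_l+|v_l|. \tag{7}
$$
Put $\beta=1-\langle g_{il},s_l^*\rangle\le3/2$. Then $c_i(x_l)=\lambda^{r_i(l)}\beta$, and the $l$th summand of $c_i(z)$ equals $\lambda^{r_i(l)}(t_l\beta-\langle g_{il},v_l\rangle)$. For $i\in I_l$, (4) and (7) therefore imply
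$$
\frac12\sum_{j\ne l}\lambda^{r_i(j)}t_j\le\lambda^{r_i(l)}\big(\beta m_l+\langle g_{il},v_l\rangle\big)+\varepsilon\big(2m_l+|v_l|\big).
$$
Dividing by $\lambda^{r_i(l)}\ge1$ and using $\varepsilon\le1/4$, we obtain
$$
\frac\lambda2\sum_{j:\,r_i(j)>r_i(l)}t_j\ \le\ 2m_l+\langle g_{il},v_l\rangle+\varepsilon|v_l|
\qquad(i\in I_l). \tag{8}
$$

Choose a block $k$ with $t_k\ge1/70$. Since $|v_l|\le9/8$, the right side of (8) is less than 3, whereas $\lambda/140\ge6$. Hence
$$
I_l\subset\{i:r_i(k)\le r_i(l)\}\qquad\text{for all }l\in V\setminus\{k\}. \tag{9}
$$

There is a similar bound on $I_k$ if $k\in V$, $z\ne x_k$, and $m_k\ge\kappa|v_k|$. In this case $m_k>0$ by (7). Choose a block $k'\ne k$ with $t_{k'}\ge m_k/69$. For $l=k$, the right side of (8) is at most $(2+1/\kappa)m_k<\lambda t_{k'}/2$. Together with Lemma 3(c), this gives
$$
I_k\subset\{i:r_i(k')\le r_i(k)\},\qquad |I_k|\le\tfrac{n+1}2. \tag{10}
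$$
If $k'=*$, the set on the right of the inclusion is empty.

**Step 5: verification of (1).** Put
$$
\rho_l=\limsup_{\delta\downarrow0}\pi(z,x_l^\delta),\qquad T=\sum_{l\in V}w_l\rho_l .
$$
We show that $T\le-1$.

By continuity, a voter outside $I_l$ strictly prefers $x_l^\delta$ to $z$ for small $\delta$. Thus
$$
\rho_l\le F(2|I_l|-n). \tag{11}
$$
If $k=*$, then all $I_l$ are empty by (9), and we are done. Suppose that $k\in V$. By (9), (11) and Lemma 3(c), the following hold for $l\ne k$.

* If $\{k,l\}$ is not a link, then $\rho_l\le G_{kl}$.
* If $\{k,l\}$ is a link, then $\rho_l\le1$. Moreover, $\rho_l\le-1$ if the voter of this link strictly prefers $x_l^\delta$ to $z$ for all small $\delta$.

*Case $k\in B$.* Here $v_k=0$. If $z\ne x_k$, then (10) gives $\rho_k\le1$. If $z=x_k$, then $\rho_k=0$. By (3),
$$
T\le-19+4=-15.
$$

*Case $k=a\in A$.* Again $\rho_a\le1$. We claim that $\rho_y\le-1$ for all but at most one of the links $\{y,a\}$. If $z=x_a$, this holds for every link by (5) and (6).

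Otherwise $m_a>0$. Suppose that $i=i(y,a)$ belongs to $I_y$. By (5), it also belongs to $I_a$. Applying (8) with $l=a$ gives
$$
\tfrac\lambda2(m_a-t_y)\le2m_a,
$$
so $t_y>m_a/2$. This is possible for at most one $y$, which proves the claim. Therefore
$$
T\le-77+38+2\cdot19=-1.
$$

*Case $k=y\in Y$.* Let $a,a',i,i'$ be as in Step 3. Since $G_{ya}=G_{ya'}=1$, we have
$$
T\le18-2\cdot38+19\,(\rho_y+2\rho_a+2\rho_{a'}).
$$
It is therefore enough to prove that
$$
\rho_y+2\rho_a+2\rho_{a'}\le3. \tag{12}
$$
We have $\rho_a,\rho_{a'}\le1$. By (5), $\rho_a\le-1$ if $i\notin I_y$, and $\rho_{a'}\le-1$ if $i'\notin I_y$. There are three possibilities.

1. *$z\ne x_y$ and $m_y\ge\kappa|v_y|$.* Then (10) gives $\rho_y\le1$. The block $k'$ in (10) differs from at least one of $a,a'$, say from $a$. Then $r_i(k')>r_i(y)$, so $i\notin I_y$. The left side of (12) is at most 1.

2. *$m_y<\kappa|v_y|$.* By (8), every $j\in I_y$ satisfies $\langle g_{jy},v_y\rangle\ge-3\kappa|v_y|$. If $i,i'\in I_y$, Lemma 4 and (11) give $\rho_y\le-1$, and (12) follows. Otherwise $\rho_a+\rho_{a'}\le0$, while Lemma 4 gives $\rho_y\le F(3)\le3$. Again (12) follows.

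3. *$z=x_y$.* Voter $i$ is indifferent between $z$ and $x_a$. By (9), at least $(n-1)/2$ other voters strictly prefer $x_a$. Hence $\rho_a\le\mathbb EF(\theta_i)=0$, and likewise $\rho_{a'}\le0$. By (6), every voter $j$ who weakly prefers $x_y$ to $x_y^\delta$ satisfies $\langle g_{jy},-\sigma\rangle\ge-\varepsilon\ge-3\kappa$. Lemma 4 gives $\rho_y\le F(3)\le3$, and (12) follows.

Thus (1) holds with $c=1$. Lemma 1 gives $\bar v\ge1/873$ under (4).

**Step 6: the three families.** Part (i) is the case of equality throughout (4).

For (ii), write $c_i(z)=\langle C_i,z\rangle$, and let $p_i^0$ be the orthogonal projection of $-2C_i/\varepsilon$ onto $\operatorname{aff}X$. For $p_i=p_i^0+\zeta_i$ with $|\zeta_i|<1$, we have on $X$
$$
-\tfrac\varepsilon4|z-p_i|^2=-c_i(z)-\tfrac\varepsilon4|z|^2+\tfrac\varepsilon2\langle\zeta_i,z\rangle+\text{constant}.
$$
The terms after $-c_i(z)$ form an $\varepsilon$-Lipschitz function on $X$. Multiplying utilities by positive constants does not change the game, so (ii) follows.

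For (iii), mollify $t\mapsto\max\{t,27/32\}$ with a smooth symmetric probability density supported in $[-1/32,1/32]$. The result $\psi$ is smooth, convex and nondecreasing. It is constant on $(-\infty,13/16]$ and satisfies $\psi(t)\ge t$, with equality for $t\ge7/8$.

By Lemma 3(b), each voter $i$ has $r_i(y)=0$ for some $y\in Y$, and then $c_i(P_y(g_{iy}))=3/4$. Hence there is an interior point $p_i$ of $X$ with $c_i(p_i)<13/16$. The function
$$
u_i^0(z)=-\psi(c_i(z))-\tfrac\varepsilon8|z-p_i|^2
$$
has uniformly negative definite Hessian and is maximized at $p_i$. Its quadratic term is $(\varepsilon/2)$-Lipschitz on $X$. Every $u_i$ sufficiently close to $u_i^0$ in $C^2(X)$ is therefore strictly concave, has an interior maximizer, and satisfies (4) with $h_i=u_i+\psi\circ c_i$. $\square$

It remains to prove Lemmas 3 and 4.

*Proof of Lemma 3.* We follow McGarvey [12], using only strict rankings whose first and last elements belong to $Y$. For each of the 66 links $\{y,a\}$, take a ranking that begins with $(y,a)$, together with its reverse. Add one further ranking. Every pairwise margin is now $1$ or $-1$.

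For each edge $k\to l$ whose margin has the wrong sign, take a ranking in which $k$ immediately precedes $l$ and neither is at an end. Add this ranking, and add its reverse with $k$ and $l$ interchanged. This raises the margin of $k$ over $l$ by two and changes no other margin.

At most $132+1+69\cdot68=4825$ rankings have been used. Add opposite pairs to reach $n$. The margin of $k$ over $l$ is now $G_{kl}$ for all $k\ne l$. Finally, in the ranking selected for each link $\{y,a\}$, make $y$ and $a$ indifferent. Properties (a)–(c) follow. $\square$

*Proof of Lemma 4.* Take $\sigma=(0,1)$. Let $g_5,\dots,g_n$ be the vertices of a regular $(n-4)$-gon of radius $1/2$ centered at the origin. A closed half-plane bounded by a line through the origin contains at most $(n-3)/2$ of them. Rotate the polygon so that $(n-3)/2$ vertices have negative second coordinate.

For small $\eta>0$, these vertices have negative inner product with every nonzero vector in the cone
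$$
Q=\{v:|v_1|\le\eta v_2\}.
$$
Let $g_1,g_2$ point in the directions $(\pm1,\eta)$, and let $g_3,g_4$ point in the directions $(\pm1,-2\eta)$, all with length $1/2$.

Let $v\ne0$. If $\langle g_1,v\rangle\ge0$ and $\langle g_2,v\rangle\ge0$, then $v\in Q$, so $g_3$ and $g_4$ have negative inner products with $v$. In this case at most $2+(n-5)/2=(n-1)/2$ of the inner products $\langle g_j,v\rangle$ are nonnegative. In every other case at most $3+(n-3)/2=(n+3)/2$ are nonnegative.

Call $J\subset\{1,\dots,n\}$ forbidden if it violates either cardinality bound in the lemma. We have shown, by compactness of the unit circle, that
$$
\max_{|v|=1}\ \min_{j\in J}\,\langle g_j,v\rangle<0
$$
for every forbidden $J$. There are finitely many such sets. Choose $\kappa\in(0,1/4]$ so that all these maxima are less than $-3\kappa$. Then no $J(v)$ is forbidden. $\square$

## 5. Concluding remarks

Strict concavity and smoothness of the voters' utilities do not guarantee a mixed equilibrium in the spatial model. Results on the supports of such equilibria can therefore be vacuous, and a general existence theorem must restrict the model or change the tie rule. On a simplex, restricting attention to generic preferences is not enough.

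Two narrower questions are not settled here. Theorem 1 leaves out dimensions two and three. Neither theorem covers Euclidean electorates whose ideal points all belong to the policy space. The numbers of voters, the dimension in Theorem 2, and the lower bounds on $\bar v$ have not been optimized.

## References

[1] Banks, J. S., Duggan, J. and Le Breton, M. (2002). Bounds for mixed strategy equilibria and the spatial model of elections. *J. Econom. Theory* **103**, 88–105.

[2] Barelli, P., Govindan, S. and Wilson, R. (2014). Competition for a majority. *Econometrica* **82**, 271–314.

[3] Dasgupta, P. and Maskin, E. (1986). The existence of equilibrium in discontinuous economic games, I: Theory. *Rev. Econom. Stud.* **53**, 1–26.

[4] Demailly, J.-P. (2012). *Complex Analytic and Differential Geometry*. Online book, Université de Grenoble.

[5] Downs, A. (1957). *An Economic Theory of Democracy*. Harper, New York.

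[6] Duggan, J. (2005). A survey of equilibrium analysis in spatial models of elections. Manuscript, University of Rochester.

[7] Duggan, J. (2007). Equilibrium existence for zero-sum games and spatial models of elections. *Games Econom. Behav.* **60**, 52–74.

[8] Duggan, J. and Jackson, M. O. (2005). Mixed strategy equilibrium and deep covering in multidimensional electoral competition. Working paper.

[9] Hotelling, H. (1929). Stability in competition. *Econom. J.* **39**, 41–57.

[10] Kramer, G. H. (1978). Existence of electoral equilibrium. In *Game Theory and Political Science* (P. C. Ordeshook, ed.). New York University Press.

[11] Laffond, G., Laslier, J.-F. and Le Breton, M. (1993). The bipartisan set of a tournament game. *Games Econom. Behav.* **5**, 182–201.

[12] McGarvey, D. C. (1953). A theorem on the construction of voting paradoxes. *Econometrica* **21**, 608–610.

[13] McKelvey, R. D. (1986). Covering, dominance, and institution-free properties of social choice. *Amer. J. Polit. Sci.* **30**, 283–314.

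[14] Plott, C. R. (1967). A notion of equilibrium and its possibility under majority rule. *Amer. Econom. Rev.* **57**, 787–806.

[15] Simon, L. K. and Zame, W. R. (1990). Discontinuous games and endogenous sharing rules. *Econometrica* **58**, 861–872.

[16] Sion, M. and Wolfe, P. (1957). On a game without a value. In *Contributions to the Theory of Games III*, Ann. of Math. Stud. **39**, 299–306. Princeton University Press.
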